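\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[indentafter]{titlesec}
\titleformat{name=\section}{}{\thetitle.}{0.8em}{\centering\scshape}
\titleformat{name=\subsection}[runin]{}{\thetitle.}{0.5em}{\bfseries}[.]

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\QI}{\mathrm{QI}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pc}{\mathcal P}

\title{\normalsize\textbf{ON RECOGNISING RIGID HYPERBOLIC GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to two elements of a small cancellation group a new hyperbolic group, which is quasi-isometrically rigid exactly when the two elements generate. It follows that no algorithm can tell, given a hyperbolic group $G$,
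\begin{itemize}[leftmargin=6mm]
\item whether every quasi-isometry of $G$ is close to a translation,
\item whether $G$ has finite index in its quasi-isometry group, or whether that group is countable,
\item whether a given Cayley graph of $G$ has discrete automorphism group.
\end{itemize}
The last two statements remain true among torsion-free groups.
\end{abstract}

This paper is built around one amalgam. Let $X$ be the quaternionic hyperbolic plane. Once and for all, we fix a maximal cocompact lattice $R\le \Isom(X)$, and eight elements $c_{i,j}\in R$ ($i=1,2$ and $1\le j\le 4$) which freely generate a malnormal quasiconvex subgroup (Lemma \ref{lem:choice}).

The variable part of the data is a torsion-free hyperbolic group $\Gamma$ of cohomological dimension at most $2$, together with two non-trivial elements $h_1,h_2\in\Gamma$. Let $\widehat\Gamma=\Gamma\times\la z\ra$, where $z$ has order $2$, and let $R_1,R_2$ be two copies of $R$. We set
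\[
G(\Gamma,h_1,h_2)=\left\la \widehat\Gamma,\,a,\,R_1,\,R_2\;\middle|\;
\begin{array}{ll}
c_{i,1}=a, & c_{i,3}=h_iah_i^{-1},\\
c_{i,2}=zaz, & c_{i,4}=h_izazh_i^{-1}
\end{array}\;(i=1,2)\right\ra,
\]
where $c_{i,j}$ is read in the copy $R_i$. This group is always hyperbolic. Its large-scale symmetries, on the other hand, depend on the subgroup $\la h_1,h_2\ra\le\Gamma$, which may be badly distorted.

\subsection{Quasi-isometric rigidity} Let $G$ be a finitely generated group.
\begin{itemize}[leftmargin=8mm]
\item The \emph{quasi-isometry group} $\QI(G)$ consists of the quasi-isometries $G\to G$, two of them being identified if they are at bounded distance.
\item Left translations define a morphism $G\to\QI(G)$. We call $G$ \emph{strongly rigid} if it is an isomorphism.
\item We call $G$ \emph{rigid} if this morphism has finite kernel and its image has finite index.
\end{itemize}
Both behaviours occur among hyperbolic groups. Free groups and cocompact lattices in rank one Lie groups have uncountable quasi-isometry groups, while Kapovich and Kleiner obtained rigid examples by gluing hyperbolic $3$-manifolds \cite{KK}. In our family there is a dichotomy.

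\begin{main}\label{main:dichotomy}
The group $G=G(\Gamma,h_1,h_2)$ is hyperbolic. Moreover,
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item if $\la h_1,h_2\ra=\Gamma$, then $G$ is strongly rigid;
\item if $\la h_1,h_2\ra\ne\Gamma$, then $\QI(G)$ is uncountable.
\end{enumerate}
\end{main}

The idea of the proof is short. On the boundary of each coset of $R_1$ or $R_2$, a quasi-isometry has to agree with an element of $G$. If $h_1,h_2$ generate $\Gamma$, these boundaries overlap enough to force all the elements to coincide. If not, the cosets fall into infinitely many clusters, on which $z$ can act independently.

Recognising vertex spaces by their dimension is a standard method, see \cite{KK,MSW}. Rigid symmetric spaces were used by Heim, MacManus and Mineh to prescribe the quasi-isometry group of a metric space \cite{HMM}. The symmetries in (b) combine Dyubina's relabelling of lamps in a wreath product \cite{Dyubina} with the independent local actions on trees of Burger and Mozes \cite{BM}.

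\subsection{Deciding rigidity} We are interested in the following problem.
\begin{itemize}[leftmargin=22mm]
\item[\textbf{Input:}] A finite presentation, promised to define a hyperbolic group $G$.
\item[\textbf{Output:}] Whether $G$ is rigid.
\end{itemize}
Without the promise, undecidability is easy: take the free product of a rigid group with an instance of the triviality problem. However, that argument does not stay among hyperbolic groups, for which triviality is decidable.

In fact, the usual algebraic sources of flexibility can all be detected in hyperbolic groups. One can detect splittings over finite groups \cite{DGr}, compute JSJ decompositions \cite{Barrett}, solve the Isomorphism Problem and find generators for the automorphism group \cite{DGu}. On the negative side, many questions about subgroups are undecidable \cite{Rips,BMS}, and so is simple connectivity of the boundary \cite{SC}. We have not found the case of rigidity treated in the literature. We settle it in the negative.

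\begin{main}\label{main:undecidable}
No algorithm, given a finite presentation of a hyperbolic group $G$, decides whether $G$ is strongly rigid. No algorithm decides whether $G$ is rigid, or whether $\QI(G)$ is countable, even if $G$ is promised to be torsion-free.
\end{main}

The word ``rigid'' is also used for a weaker property, namely that every group quasi-isometric to $G$ is virtually isomorphic to $G$. We make no claim about that property.

\subsection{Automorphisms of Cayley graphs} For a finite generating set $S$, let $\Cay(G,S)$ be the unlabelled Cayley graph. Its automorphism group is locally compact, and it is \emph{discrete} exactly when vertex stabilisers are finite.

Every finitely generated group has some Cayley graph with discrete automorphism group \cite{LS}. For Coxeter groups with their standard generators, Haglund and Paulin showed that discreteness can be read from the defining graph \cite{HP}. Hyperbolic groups admit no criterion of this kind.

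\begin{main}\label{main:Cayley}
Given a finite presentation of a torsion-free hyperbolic group $G$ and a finite generating set $S$, it is undecidable whether $\Aut(\Cay(G,S))$ is discrete. More precisely, discreteness is semi-decidable, and the Halting Problem reduces to it.
\end{main}

\section{Generalities}

Recall that $\partial X$ is a $7$-sphere, on which the connected simple Lie group $\Isom(X)=\mathrm{PSp}(2,1)$ acts transitively. Cocompact lattices exist \cite{Borel} and their covolumes are bounded below \cite[Ch.~XI]{Rag}. Hence we may choose a cocompact lattice $R$ which is maximal among discrete subgroups. By Selberg's lemma, it has a torsion-free normal subgroup $R_0$ of finite index.

\begin{lemma}\label{lem:choice}
The group $R_0$ contains a free subgroup $F$ of rank $8$ which is malnormal and quasiconvex in $R$.
\end{lemma}
\begin{proof}
We use two known facts.
\begin{itemize}[leftmargin=8mm]
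\item A non-elementary hyperbolic group without non-trivial finite normal subgroups contains malnormal quasiconvex free subgroups of every finite rank \cite[Theorem 2.24]{DGO}.
\item In a torsion-free hyperbolic group, every non-cyclic subgroup contains a free subgroup of rank $2$ which is malnormal and quasiconvex in the whole group \cite{Kap99}.
\end{itemize}
The first fact gives a malnormal quasiconvex $F'\le R$, free of rank $2$. The second gives $F''\le F'\cap R_0$ of rank $2$, malnormal in $F'$. The first again gives $F\le F''$ of rank $8$, malnormal in $F''$. Malnormality and quasiconvexity are both transitive.
\end{proof}

The elements $c_{i,j}$ are a basis of $F$. We write $C_i=\la c_{i,1},\ldots,c_{i,4}\ra$. Since $F=C_1*C_2$ is malnormal, for all $r\in R$ we have
\begin{equation}\label{eq:malnormal}
rC_ir^{-1}\cap C_j\ne1\implies i=j\text{ and }r\in C_i.
\end{equation}

From now on, $G=G(\Gamma,h_1,h_2)$. We also write
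\[ B=\widehat\Gamma*\la a\ra,\qquad b=zaz,\qquad E=\la a,b\ra. \]
The kernel of the retraction $B\to\widehat\Gamma$ is free with basis $\{xax^{-1}\mid x\in\widehat\Gamma\}$. The elements $1,z,h_i,h_iz$ are distinct, so the defining relations identify the basis of $C_i$ with four elements of this basis. Therefore
\[ G=R_1*_{C_1}B*_{C_2}R_2. \]
Inside $G$ we have $C_i=E*h_iEh_i^{-1}$, and $z$ normalises both $E$ and $C_i$.

Let $T$ be the Bass--Serre tree of this splitting. Its vertices are the cosets $gB$ and $gR_i$, and its edges are the cosets $gC_i$. By \eqref{eq:malnormal}, a non-trivial element of $G$ fixes at most one edge at each vertex $gR_i$.

\begin{prop}\label{prop:hyperbolic}
The group $G$ is hyperbolic, and the subgroups $B$, $R_i$, $C_i$ and $E$ are quasiconvex.
\end{prop}
\begin{proof}
Suppose that a finite graph of hyperbolic groups has quasi-isometrically embedded edge groups, and that all sufficiently long segments of its Bass--Serre tree have trivial stabiliser. Then the fundamental group is hyperbolic \cite{BF} and the vertex groups are quasiconvex \cite{Kap01}. We check these hypotheses.

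The vertex groups are hyperbolic, and $C_i$ is quasiconvex in $R_i$. A reduced word of length $n$ in the basis of $C_i$ has $n$ letters $a^{\pm1}$ in its normal form in $B$, so $C_i$ is undistorted in $B$. Finally, a segment of length $3$ in $T$ has an interior vertex of the form $gR_i$, hence has trivial stabiliser. The subgroups $C_i$ and $E$ are quasiconvex in $R_i$, hence in $G$.
\end{proof}

For $A\subseteq G$, we denote its limit set by $\partial A\subseteq\partial G$. We use the Morse lemma freely, as well as the following standard facts on non-elementary hyperbolic groups (see \cite{GMRS} for the first two).
\begin{enumerate}[leftmargin=11mm,label=(F\arabic*)]
\item If $A,A'$ are quasiconvex subgroups, then $\partial A\cap\partial A'=\partial(A\cap A')$.
\item If $A$ is a quasiconvex subgroup and $\varepsilon>0$, only finitely many translates of $\partial A$ have diameter greater than $\varepsilon$.
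\item A quasi-isometry inducing the identity on the boundary is at bounded distance from the identity. For a fixed Cayley graph, the bound depends only on the quasi-isometry constants.
\end{enumerate}

\begin{lemma}\label{lem:faithful}
An element $g\in G$ which fixes $\partial E$ pointwise is trivial.
\end{lemma}
\begin{proof}
The element $g$ fixes both limit points of $\la a\ra$, so it commutes with $a^n$ for some $n\ge1$. The subtree of $T$ fixed by $a^n$ contains the edges $C_1$ and $C_2$, and its vertices of the form $g'R_i$ are leaves. It is therefore a star with centre $B$ and at least two edges. Since $g$ preserves this star, we get $g\in B$.

The centraliser of $a^n$ in the free product $B$ is $\la a\ra$, so $g\in\la a\ra$. The same argument gives $g\in\la b\ra$, and $\la a\ra\cap\la b\ra=1$.
\end{proof}

We also record how to remove torsion. Since $C_i\le R_0$, there is an epimorphism
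\[ \lambda\colon G\longrightarrow (R/R_0)\times(R/R_0)\times\la z\ra \]
which maps $R_i$ onto the $i$-th factor, fixes $z$, and kills $\Gamma$ and $a$. Every finite subgroup of $G$ is conjugate into $R_1$, $R_2$ or $\la z\ra$. Hence
\[ G^\circ=\ker\lambda \]
is torsion-free. Its index $m=2[R:R_0]^2$ does not depend on $(\Gamma,h_1,h_2)$.

\section{Rigidity}

In this section we prove Theorem \ref{main:dichotomy}(a). A \emph{sphere} is a subset of $\partial G$ of the form $g\partial R_i$. The first two subsections make no assumption on $\la h_1,h_2\ra$.

\subsection{Spheres are canonical} We first characterise spheres topologically.

\begin{lemma}\label{lem:spheres}
Every subset $\Sigma\subseteq\partial G$ homeomorphic to $S^7$ is a sphere.
\end{lemma}
\begin{proof}
Generate $G$ by the union of finite generating sets of $B$, $R_1$ and $R_2$. An edge $e$ of $T$ cuts $T$ into two halves. Let $Y,Y'\subseteq G$ be the unions of the vertex cosets in each half. Then $Y\cup Y'=G$, and $Y\cap Y'$ is the coset $e$. Every edge of the Cayley graph lies in a vertex coset, so every path from $Y$ to $Y'$ meets $e$. This has two consequences.
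\begin{itemize}[leftmargin=8mm]
\item The sets $Y$ and $Y'$ are quasiconvex, with a constant independent of $e$. Indeed, a geodesic with endpoints in $Y$ can only leave $Y$ along subsegments with endpoints in $e$, and edge cosets are uniformly quasiconvex.
\item We have $\partial Y\cup\partial Y'=\partial G$ and $\partial Y\cap\partial Y'=\partial e$. Indeed, if $y_n\in Y$ and $y'_n\in Y'$ converge to $\xi$, so do points of $e$ chosen on geodesics $[y_n,y_n']$.
\end{itemize}
The set $\partial e$ is a Cantor set. The complement of a closed zero-dimensional subset of $S^7$ is dense and connected \cite[Ch.~IV]{HW}. Hence $\Sigma$ is contained in exactly one of $\partial Y$ and $\partial Y'$. We call $Y_e$ the corresponding set, and we orient $e$ towards it.

Let $\ell$ be any bi-infinite geodesic with endpoints in $\Sigma$. By uniform quasiconvexity, there is a constant $D$ such that $\ell$ lies in the $D$-neighbourhood of $Y_e$ for every edge $e$.

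Start anywhere in $T$ and follow outgoing edges. Suppose that this produces an infinite ray $e_1,e_2,\ldots$ A ball of radius $D$ centred on $\ell$ meets only finitely many vertex cosets, so it misses $Y_{e_n}$ for $n$ large. This is a contradiction. Thus we reach a vertex $v$ at which all edges are incoming.

A point of $\ell$ outside the coset $v$ lies on the far side of some edge $e$ at $v$. A path of length at most $D$ from this point to $Y_e$ meets $e\subseteq v$. So $\ell$ lies in the $D$-neighbourhood of $v$. As $\ell$ was arbitrary, $\Sigma\subseteq\partial v$.

The group $B$ has a torsion-free subgroup of index $2$, isomorphic to $\Gamma*E$, whose cohomological dimension is at most $2$. By \cite{BMe}, it follows that $\dim\partial B\le1$. Therefore $v=gR_i$ for some $g$ and $i$, and $\Sigma=\partial v$ by invariance of domain.
\end{proof}

Next, we look at how spheres intersect. Identify $\partial R_i$ with $\partial X$, and let
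\[ \Pc_i=\{r\,\partial C_i\mid r\in R\}. \]
By \eqref{eq:malnormal} and (F1), distinct members of $\Pc_i$ are disjoint, and $\Pc_1\ne\Pc_2$.

\begin{lemma}\label{lem:pattern}
Among the intersections of $\partial R_i$ with other spheres, the maximal ones are exactly the members of $\Pc_i$.
\end{lemma}
\begin{proof}
Let $gR_j\ne R_i$ be a vertex of $T$, and let $rC_i$ be the first edge of the segment from $R_i$ to $gR_j$. The group $R_i\cap gR_jg^{-1}$ fixes this edge. By (F1),
\[ \partial R_i\cap g\partial R_j\subseteq r\,\partial C_i. \]
In particular, distinct vertices give distinct spheres. Conversely, $z$ normalises $C_i$ and $z\notin R_i$. So for $r\in R_i$, the sphere $rz\,\partial R_i$ differs from $\partial R_i$ and contains $r\,\partial C_i$.
\end{proof}

\subsection{Quasi-isometries on one sphere} This is where the choice of $R$ matters.

\begin{lemma}\label{lem:isometry}
If $u\in\Isom(X)$ satisfies $u\Pc_i=\Pc_j$, then $u\in R$ and $i=j$.
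\end{lemma}
\begin{proof}
Every subgroup of $\Isom(X)$ containing $R$ is either equal to $R$ or dense. Indeed, the Lie algebra of its closure is normalised by $R$, so it is an ideal by Borel's density theorem. Hence the subgroup is dense or discrete, and $R$ is a maximal discrete subgroup.

Suppose that the stabiliser of $\Pc_i$ is dense. By (F2), the set $\partial C_i$ is isolated in $\Pc_i$ for the Hausdorff distance. So all elements of this stabiliser close to $1$ preserve $\partial C_i$. By density, a neighbourhood of $1$ in $\Isom(X)$ preserves $\partial C_i$, hence so does the whole group. This contradicts transitivity on $\partial X$.

Thus $\Pc_i$ and $\Pc_j$ both have stabiliser $R$, and $u$ normalises $R$. The normaliser of $R$ is a proper closed subgroup, so it equals $R$. We conclude that $u\in R$, and then $\Pc_j=u\Pc_i=\Pc_i$ gives $i=j$.
\end{proof}

\begin{thm}[Pansu \cite{Pansu}]\label{thm:Pansu}
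Every quasi-isometry of $X$ is at bounded distance from an isometry.
\end{thm}

\begin{prop}\label{prop:local}
Let $\varphi$ be a quasi-isometry of $G$. For every sphere $\Sigma$, there exists $t(\Sigma)\in G$ which agrees with $\partial\varphi$ on $\Sigma$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:spheres}, the homeomorphism $\partial\varphi$ permutes the spheres. After composing with translations on both sides, we may assume that $\Sigma=\partial R_i$ and $\partial\varphi(\Sigma)=\partial R_j$.

Each of $R_i$ and $R_j$ is at finite Hausdorff distance from the union of the geodesics joining its limit points. By the Morse lemma, $\varphi(R_i)$ is at finite Hausdorff distance from $R_j$. Hence $\varphi$ induces a quasi-isometry $R_i\to R_j$. By Theorem \ref{thm:Pansu}, the restriction of $\partial\varphi$ to $\Sigma$ is given by some $u\in\Isom(X)$.

Lemma \ref{lem:pattern} implies $u\Pc_i=\Pc_j$. By Lemma \ref{lem:isometry}, we have $i=j$ and $u$ is an element of $R_i\le G$.
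\end{proof}

\subsection{Propagation} We now suppose that $\la h_1,h_2\ra=\Gamma$.

\begin{proof}[Proof of Theorem \ref{main:dichotomy}(a)]
Call two spheres \emph{adjacent} if they both contain $g\partial E$ for some $g\in G$. We claim that the resulting graph is connected. Let $\mathcal C$ be the component of $\partial R_1$, and let $G_{\mathcal C}$ be its stabiliser in $G$.
\begin{itemize}[leftmargin=8mm]
\item Both $\partial R_1$ and $\partial R_2$ contain $\partial E$. So $\partial R_2\in\mathcal C$ and $R_1,R_2\le G_{\mathcal C}$. In particular, $a\in G_{\mathcal C}$.
\item The sphere $z\partial R_1$ contains $z\partial E=\partial E$, so $z\in G_{\mathcal C}$.
\item Both $\partial R_i$ and $h_i\partial R_i$ contain $h_i\partial E$, so $h_i\in G_{\mathcal C}$.
\end{itemize}
These elements generate $G$. Thus $\mathcal C$ is $G$-invariant, and it contains every sphere.

Now let $\varphi$ be a quasi-isometry. If $\Sigma$ and $\Sigma'$ are adjacent, then $t(\Sigma)^{-1}t(\Sigma')$ fixes some $g\partial E$ pointwise, so $t(\Sigma)=t(\Sigma')$ by Lemma \ref{lem:faithful}. By connectedness, a single element $t\in G$ agrees with $\partial\varphi$ on all spheres. Their union is $G$-invariant, hence dense in $\partial G$. By (F3), $\varphi$ is at bounded distance from $t$.

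This shows that $G\to\QI(G)$ is onto. It is injective by Lemma \ref{lem:faithful}.
\end{proof}

\section{Flexibility}

Choose a finite symmetric generating set of $\widehat\Gamma$. Add finite symmetric generating sets of $R_1$ and $R_2$, together with their conjugates by $z$. We obtain a generating set $S$ of $G$. Theorem \ref{main:dichotomy}(b) follows from a more precise statement.

\begin{prop}\label{prop:flexible}
Suppose that $H=\la h_1,h_2\ra$ is a proper subgroup of $\Gamma$. Then $\Cay(G,S)$ has continuum many automorphisms $f$, pairwise at infinite distance, which satisfy $f(1)=1$ and $\lambda\circ f=\lambda$.
\end{prop}
\begin{proof}
We start with a second decomposition of $G$. Let $\widehat H=H\times\la z\ra$ and
\[ G_H=R_1*_{C_1}\bigl(\widehat H*\la a\ra\bigr)*_{C_2}R_2. \]
Comparing presentations gives $G=G_H*_{\widehat H}\widehat\Gamma$. Killing $a$, $R_1$ and $R_2$ defines retractions $G\to\widehat\Gamma$ and $G_H\to\widehat H$. We call their kernels $K$ and $L$, so that $G=K\rtimes\widehat\Gamma$.

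The group $K$ acts on the Bass--Serre tree of $G_H*_{\widehat H}\widehat\Gamma$ with trivial edge stabilisers. The quotient is a star, with trivial central vertex group and one leaf for each coset in $\Gamma/H$. Hence $K$ is the free product of the subgroups $\gamma L\gamma^{-1}$, for $\gamma H\in\Gamma/H$. We write
\[ K=L*M, \]
where $M$ collects the factors with $\gamma\notin H$. For $x\in\widehat\Gamma$, we have $xLx^{-1}=L$ if $x\in\widehat H$, and $xLx^{-1}\le M$ otherwise. Since $H\ne\Gamma$, the group $M$ is non-trivial and $K/L$ is infinite.

Fix any function $\tau\colon K/L\to\{0,1\}$. Given the normal form $k=k_1\cdots k_n$ of an element of $L*M$, we define $f_\tau(k)$ by replacing each syllable $k_j\in L$ with
\[ z^{\varepsilon}k_jz^{\varepsilon}\in L,\qquad\text{where }\varepsilon=\tau(k_1\cdots k_{j-1}L). \]
This operation can be undone one syllable at a time, from left to right. So $f_\tau$ is a bijection of $K$. For $k\in K$, $l\in L$ and $\mu\in M$, the definition gives
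\begin{equation}\label{eq:flip}
f_\tau(k\mu)=f_\tau(k)\,\mu\qquad\text{and}\qquad f_\tau(kl)=f_\tau(k)\,z^{\tau(kL)}\,l\,z^{\tau(kL)}.
\end{equation}
We extend $f_\tau$ to a bijection of $G$ by $f_\tau(kx)=f_\tau(k)x$ for $x\in\widehat\Gamma$. It fixes $1$, and it preserves $\lambda$ because $\lambda(z)$ is central.

Let us check that $f_\tau$ preserves edges. Take $g=kx$ and $s\in S$. If $s\in\widehat\Gamma$, then $f_\tau(gs)=f_\tau(g)s$. Otherwise $s\in L$, and $gs=k(xsx^{-1})x$. Using \eqref{eq:flip} and the fact that $z$ commutes with $x$, we get
\[
f_\tau(gs)=\begin{cases}
f_\tau(g)\,zsz & \text{if }x\in\widehat H\text{ and }\tau(kL)=1,\\
f_\tau(g)\,s & \text{otherwise.}
\end{cases}
\]
The set $S\cap L$ is invariant under conjugation by $z$. So $f_\tau$ maps the neighbours of $g$ onto those of $f_\tau(g)$, and it is an automorphism.

Finally, suppose that $\tau\ne\tau'$. Pick $k$ with as few syllables as possible such that $\tau(kL)\ne\tau'(kL)$. By minimality, $f_\tau(k)=f_{\tau'}(k)$. By \eqref{eq:flip}, the two maps send $ka^n$ to $f_\tau(k)a^n$ and $f_\tau(k)b^n$, in some order. The elements $a^{-n}b^n$ are pairwise distinct, so the distance between these images is unbounded.
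\end{proof}

\section{Undecidability}

It remains to choose the triples $(\Gamma,h_1,h_2)$. As in \cite{BMS}, the Rips construction turns the triviality problem into a generation problem.

\begin{thm}[Rips \cite{Rips}]\label{thm:Rips}
There is an algorithm which, given a finite presentation of a group $Q$, produces a finite $C'(1/6)$ presentation without proper powers of a non-cyclic group $\Gamma$, and two non-trivial elements $h_1,h_2$, such that $\la h_1,h_2\ra$ is normal and $\Gamma/\la h_1,h_2\ra\simeq Q$.
\end{thm}

Such a group $\Gamma$ is hyperbolic, torsion-free, and of cohomological dimension at most $2$. We denote the corresponding groups $G$ and $G^\circ$ by $G_Q$ and $G_Q^\circ$.

The fixed data form a finite object: a presentation of $R$, words for the $c_{i,j}$, and the map $R\to R/R_0$. Hence a presentation of $G_Q$ is computable from that of $Q$. So is a presentation of $G_Q^\circ$, by the Reidemeister--Schreier process. Note also that $\QI(G^\circ_Q)\simeq\QI(G_Q)$.

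\begin{proof}[Proof of Theorem \ref{main:undecidable}]
By Theorem \ref{main:dichotomy}, there are two cases.
\begin{itemize}[leftmargin=8mm]
\item If $Q=1$, then $G_Q$ is strongly rigid. The group $G_Q^\circ$ embeds with index $m$ in its quasi-isometry group, which is therefore countable.
\item If $Q\ne1$, then $G_Q$ and $G_Q^\circ$ have uncountable quasi-isometry groups, so neither is rigid.
\end{itemize}
An algorithm for any of the three properties would thus decide whether $Q=1$. But the Halting Problem reduces to the triviality problem for finite presentations, by the theorem of Adian and Rabin \cite{Rabin}.
\end{proof}

For Cayley graphs, we need one more observation.

\begin{lemma}\label{lem:inject}
Let $P$ be a non-elementary torsion-free hyperbolic group, and $U$ a finite generating set. Then $\Aut(\Cay(P,U))\to\QI(P)$ is injective.
\end{lemma}
\begin{proof}
By (F3), the kernel has finite orbits. It is normalised by left translations, so its orbits form a left-invariant partition of $P$. These orbits are therefore the cosets of a finite subgroup, which must be trivial.
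\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Cayley}]
Let $S^\circ$ be the set of non-trivial elements of $G_Q^\circ$ of length at most $2m$ with respect to $S$. This set is computable, and it generates $G^\circ_Q$ by Schreier's lemma. Let $A=\Aut(\Cay(G_Q^\circ,S^\circ))$.
\begin{itemize}[leftmargin=8mm]
\item If $Q=1$, then $G_Q^\circ\le A\le G_Q$ by Lemma \ref{lem:inject}. Vertex stabilisers in $A$ have order at most $m$, so $A$ is discrete.
\item If $Q\ne1$, the automorphisms from Proposition \ref{prop:flexible} preserve $G_Q^\circ=\ker\lambda$, and they are isometries for the word metric of $S$. They restrict to pairwise distinct elements of $A$ fixing $1$, so $A$ is not discrete.
\end{itemize}
This reduces the triviality problem, hence the Halting Problem, to discreteness.

For semi-decidability, consider any hyperbolic group with a finite generating set, and let $B_n$ be the ball of radius $n$ around $1$ in the Cayley graph. We claim that the automorphism group is discrete if and only if there exist $r<n$ such that
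\begin{itemize}[leftmargin=8mm]
\item[$(*)$] every automorphism of $B_n$ which fixes $B_r$ pointwise also fixes $B_{r+1}$ pointwise.
\end{itemize}
If $(*)$ holds, an automorphism which fixes the $r$-ball around a vertex also fixes the $r$-balls around its neighbours, so it is trivial. Conversely, if the group is discrete, then only the identity fixes $B_r$ pointwise for $r$ large. By K\H{o}nig's lemma, $(*)$ then holds for $n$ large.

The Word Problem is uniformly decidable among hyperbolic groups, so we can construct these balls and search for $r$ and $n$.
\end{proof}

\begin{rem}
When the automorphism group is discrete, the least radius $n$ for which $(*)$ holds for some $r$ has no computable upper bound in terms of the input. Otherwise the search above would decide discreteness.
\end{rem}

\section{Miscellaneous}

\subsection{Splittings} The flexibility in Proposition \ref{prop:flexible} comes from a splitting over $\widehat H$. It is invisible to the JSJ decomposition.

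\begin{prop}
For every $Q$, the group $G_Q$ does not split over a finite or two-ended subgroup. In particular, it is one-ended.
\end{prop}
\begin{proof}
Let $G_Q$ act on a tree, without inversions and with virtually cyclic edge stabilisers. A subgroup which is not virtually cyclic fixes at most one vertex.

The lattice $R$ has property (T), so $R_1$ and $R_2$ each fix a vertex \cite{BHV}. Both contain $E$, so they fix the same vertex $v$. Since $z$ normalises $E$, it fixes $v$. The group $h_iEh_i^{-1}\le R_i$ fixes both $v$ and $h_iv$, so $h_i$ fixes $v$.

Finally, $\la h_1,h_2\ra$ is an infinite normal subgroup of the non-elementary hyperbolic group $\Gamma$, so it is not virtually cyclic. Its unique fixed vertex $v$ is therefore fixed by $\Gamma$, and hence by $G_Q$.
\end{proof}

\subsection{Further questions} Our groups contain lattices of large dimension, and they split over free groups. This suggests two questions.

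\begin{ques}
Is rigidity decidable among hyperbolic groups with one-dimensional boundary? Among hyperbolic groups with property (T)?
\end{ques}

Lemmas \ref{lem:spheres} and \ref{lem:pattern} apply to all homeomorphisms of $\partial G$, but Pansu's theorem does not.

\begin{ques}
Given a hyperbolic group $G$, can one decide whether every homeomorphism of $\partial G$ is induced by an element of $G$?
\end{ques}

\end{document}
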